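\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mK}{\mathbb{K}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Explicit Pizzetti formulae for all Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The invariant integral over the manifold of orthonormal $k$-frames is a power series in $k$ invariant differential operators. Coulembier and Kieburg calculated this series for $k=2$ and left the general case open. We determine it for every $k$, in the real, complex and quaternion cases at once. It is a sum over plane forests, each weighted by the reciprocal of a product of Pochhammer symbols. The result comes from a $k$-fold Euler integral for the Gauss hypergeometric function of a $k\times k$ matrix, which holds for every Dyson index. We also obtain Pizzetti formulae for $\SO(n)$ and $\SU(n)$, and prove the Pfaffian formulae conjectured by Coulembier and Kieburg, with corrected constants. As an application we expand the Itzykson-Zuber integral over an arbitrary Grassmannian.
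\end{abstract}

\section{Introduction}\label{intro}

Averages over compact groups and their cosets are basic objects in harmonic analysis, multivariate statistics, lattice gauge theory and random matrix theory. For the unit sphere, Pizzetti's formula turns the average into an explicit power series in the Laplacian. Coulembier and Kieburg~\cite{CK} carried this over to the Stiefel manifolds of orthonormal $k$-frames in $\mathbb R^n$, $\mathbb C^n$ and $\mathbb H^n$. They showed that the average is a power series in the coefficients $I_1,\dots,I_k$ of the characteristic polynomial of $\nabla^\dagger\nabla$. Their main theorem \cite[Theorem 5.1]{CK} gives this series for $k=2$. For larger $k$ they gave a recursion over the columns, in terms of operators with variable coefficients, and conjectured determinantal and Pfaffian expressions in the complex and quaternion cases. The calculation of the series itself remained open. Other proofs of their real formulae were found in Refs.~\cite{DER,GS}.

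The symbol of the series is the Bessel function of matrix argument, called the Leutwyler-Smilga or Br\'ezin-Gross-Witten integral in physics. Its expansion in Jack polynomials is classical~\cite{Herz,James64,FT}, and the Weingarten calculus~\cite{CS} carries the same information. The difficulty lies in passing to the generators $I_p$, that is, to elementary symmetric polynomials. Expansions of this kind in two or three variables go back to James~\cite{James55}, Muirhead~\cite{Muirhead} and Eriksson, Svartholm and Skagerstam~\cite{ESS}, see also Ref.~\cite{Dib}. With more variables one can proceed recursively in their number, as Ibukiyama and Zagier~\cite{IZ} do for a closely related generating function. One can also expand each Jack polynomial by the formula of Lassalle and Schlosser~\cite{LS}, which gives signed multiple sums of products of determinants. In the real case a Pfaffian formula is known when all singular values have even multiplicity~\cite{BCD}.

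We calculate the series for all $k\le n$ and all Dyson indices $\beta=1,2,4$. The result is
\begin{equation}\label{intro-main}
\int_{\St^{(\beta)}(n,n-k)}f=\sum_{F}\frac{1}{4^{|F|}\,N_1!}\prod_{h=1}^k\frac{\Gamma[\beta(n-h+1)/2]}{\Gamma[\beta(n-h+1)/2+N_h+N_{h+1}]}\Big(\prod_{T\in F}I_{|T|}\,f\Big)(0).
\end{equation}
Here $F$ runs over the plane forests whose trees $T$ have at most $k$ vertices, $|\cdot|$ counts vertices, and $N_h$ is the number of vertices of $F$ at level $h$. Every weight is positive. For $k=1$ this is Pizzetti's formula and for $k=2$ it is the theorem of Ref.~\cite{CK}. To our knowledge Eq.~\eqref{intro-main} is new for every $k\geq4$. The proof combines the Selberg-type integrals of Kadell and Kaneko~\cite{Kadell,Kaneko} with the random spectral measures of Killip and Nenciu~\cite{KN}.

Section~\ref{prel} contains the notation and the results we quote, and section~\ref{idea} explains the idea. In section~\ref{hyper} we expand the functions ${}_2F_1$, ${}_1F_1$ and ${}_0F_1$ of matrix argument for every $\beta>0$. In section~\ref{piz} we prove Eq.~\eqref{intro-main} and rewrite it as a hypergeometric series with $\binom k2+1$ indices and as a $k$-fold contour integral. There we also show that the coefficients collapse to single products exactly for $k\le3$, and we treat $\SO(n)$ and $\SU(n)$. The conjectures of Ref.~\cite{CK} are settled in section~\ref{conj}. In section~\ref{appl} we turn to the Itzykson-Zuber integral, which Ref.~\cite{CK} studied for $\SO(4)/[\SO(2)\times\SO(2)]$, and expand it for all Grassmannians. Section~\ref{concl} summarizes the results, and two auxiliary identities are proved in the appendices.

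\section{Preliminaries}\label{prel}

Let $\mK$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, let $\beta=\dim_{\mathbb R}\mK$ and put $\theta=\beta/2$. For $0\le m<n$ and $k=n-m$ we write, as in Ref.~\cite{CK},
\begin{equation}
\St^{(\beta)}(n,m)=\{A\in\mK^{n\times k}\,|\,A^\dagger A=1_k\}.
\end{equation}
It carries the invariant probability measure. For $m=0$ it is the group ${\rm O}(n)$, ${\rm U}(n)$ or ${\rm USp}(2n)$. We view $\mK^{n\times k}$ as a real Euclidean space with $\langle A,B\rangle={\rm Re}\tr A^\dagger B$.

The elementary symmetric polynomials are denoted by $e_p$, and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. A symmetric function of a Hermitian $k\times k$ matrix over $\mK$ means that function of its $k$ eigenvalues, so Kramers pairs are counted once. The constant coefficient operators $I_p=e_p(\nabla^\dagger\nabla)$ act on the variable $A$ and are fixed by
\begin{equation}\label{defI}
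I_p\,e^{\langle A,B\rangle}=e_p(B^\dagger B)\,e^{\langle A,B\rangle},\qquad 1\le p\le k.
\end{equation}
They are algebraically independent, $I_p$ has order $2p$, and $I_1$ is the Laplacian. Series of differential operators are always summed by increasing order.

\begin{definition}
A function $f$, defined on $\St^{(\beta)}(n,m)$ and smooth near the origin, is admissible if its Taylor series at the origin, ordered by degree, converges to $f$ uniformly on $\St^{(\beta)}(n,m)$.
\end{definition}

This class contains the one used in Ref.~\cite{CK}.

\subsection{Plane forests}

A \emph{plane tree} is a finite rooted tree in which the children of each vertex are linearly ordered. A \emph{plane forest} is a finite, possibly empty, sequence of plane trees. Roots have level $1$, their children have level $2$, and so on. We write $|F|$ for the number of vertices of $F$ and $N_h=N_h(F)$ for the number at level $h$. Thus $N_1$ is the number of trees. The set of plane forests in which every tree has at most $k$ vertices is $\cF_k$. For $F\in\cF_k$ we have $N_{k+1}=0$, and we put
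\[
e_F=\prod_{T\in F}e_{|T|},\qquad I_F=\prod_{T\in F}I_{|T|}.
\]
With the Pochhammer symbol $(c)_l=c(c+1)\cdots(c+l-1)$ we define
\begin{equation}\label{weight}
c_h=c-(h-1)\theta,\qquad w_c(F)=\frac1{N_1!}\prod_{h=1}^k\frac1{(c_h)_{N_h+N_{h+1}}}.
\end{equation}
Throughout we assume $c>(k-1)\theta$, so that $c_1>\dots>c_k>0$. This holds for $c=\theta n$.

A tree consists of a root and a sequence of trees one level higher. This gives the standard continued fractions~\cite{Flajolet}
\begin{equation}\label{cf}
\tau(\xi):=\sum_T\xi^{|T|}\prod_h\zeta_h^{N_h(T)}=\cfrac{\zeta_1\xi}{1-\cfrac{\zeta_2\xi}{1-\cdots}}\,,\qquad
\sum_F\xi^{|F|}\prod_h\zeta_h^{N_h(F)}=\frac1{1-\tau(\xi)},
\end{equation}
where the sums are over all plane trees and all plane forests. Substituting $\zeta_1=\rho_1$ and $\zeta_h=(1-\rho_{h-1})\rho_h$ in the second series, the coefficient of $\xi^p$ becomes
\begin{equation}\label{defM}
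M_p(\rho)=\sum_{|F|=p}\ \prod_{h=1}^p\rho_h^{N_h}(1-\rho_h)^{N_{h+1}}.
\end{equation}
This polynomial in $\rho_1,\dots,\rho_p$ expresses the $p$th moment of a probability measure on $[0,1]$ through its canonical moments $\rho_h$.

\subsection{Hypergeometric functions and the Jacobi ensemble}

Here $\theta>0$ is arbitrary. Let $C_\kappa$ be the Jack polynomials with parameter $1/\theta$, normalized by $\sum_{|\kappa|=d}C_\kappa=e_1^d$, and let $[c]_\kappa=\prod_h(c-(h-1)\theta)_{\kappa_h}$. For $x=(x_1,\dots,x_k)$ we have the formal power series
\begin{equation}\label{defF}
{}_2F_1(a,b;c;x)=\sum_{\ell(\kappa)\le k}\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}\frac{C_\kappa(x)}{|\kappa|!}.
\end{equation}
Omitting $[a]_\kappa$ defines ${}_1F_1(b;c;x)$, and omitting also $[b]_\kappa$ defines ${}_0F_1(c;x)$. For $\beta=1,2,4$ it is classical \cite{Herz,James64,FT}, see also \cite[section 3]{Roesler}, that
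\begin{equation}\label{herz}
\int_{\St^{(\beta)}(n,m)}e^{2\langle A,B\rangle}dA={}_0F_1(\theta n;B^\dagger B).
\end{equation}

For $L\ge k$ the Cauchy identity for Jack polynomials~\cite{Stanley} reads
\begin{equation}\label{cauchy}
\prod_{i=1}^k\prod_{j=1}^L(1-x_iz_j)^{-\theta}=\sum_{\ell(\kappa)\le k}[L\theta]_\kappa\frac{C_\kappa(x)}{|\kappa|!}\frac{C_\kappa(z)}{C_\kappa(1^L)}.
\end{equation}
For $r,s\geq1$ the \emph{Jacobi ensemble} is the probability density on $[0,1]^L$ proportional to $|\Delta(z)|^{2\theta}\prod_jz_j^{r-1}(1-z_j)^{s-1}$. Kadell's integral~\cite{Kadell,Kaneko} states that in this ensemble
\begin{equation}\label{kadell}
\mE\,\frac{C_\kappa(z)}{C_\kappa(1^L)}=\frac{[r+(L-1)\theta]_\kappa}{[r+s+2(L-1)\theta]_\kappa}.
\end{equation}
Finally we need the theorem of Killip and Nenciu \cite[Proposition 5.3]{KN}, in the form given in \cite[section 2]{DN}.

\begin{theorem}[Killip-Nenciu]\label{thmKN}
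Let $z$ follow the Jacobi ensemble, and let $(\omega_1,\dots,\omega_L)$ be an independent Dirichlet vector with all parameters equal to $\theta$. Then $\sum_j\omega_jz_j^p=M_p(\rho)$ for $1\le p\le 2L-1$, where $\rho_1,\dots,\rho_{2L-1}$ are independent and
\[
\rho_{2j+1}\sim{\rm Beta}\big(r+(L-1-j)\theta,\ s+(L-1-j)\theta\big),\qquad
\rho_{2j}\sim{\rm Beta}\big((L-j)\theta,\ r+s+(L-1-j)\theta\big).
\]
\end{theorem}

\section{Motivation and the main idea}\label{idea}

This section only serves as orientation, and no later proof depends on it. With $c=\theta n$, the formula of Ref.~\cite{CK} for $k=2$ can be written as
\begin{equation}\label{k2}
\int_{\St^{(\beta)}(n,n-2)}f=\sum_{j_1,j_2\ge0}\frac{(I_1^{j_1}I_2^{j_2}f)(0)}{4^{j_1+2j_2}\,j_1!\,j_2!\,(c_1)_{j_1+2j_2}(c_2)_{j_2}}.
\end{equation}
A forest in $\cF_2$ is a sequence of $j_1$ single vertices and $j_2$ edges. There are $\binom{j_1+j_2}{j_2}$ such sequences, each with $N_1=j_1+j_2$ and $N_2=j_2$. Hence Eq.~\eqref{k2} is the case $k=2$ of Eq.~\eqref{intro-main}.

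To see why forests appear for larger $k$, we look for a way to write the function~\eqref{herz} as an average of $\exp(\sum_pt_pe_p)$. The coefficients we want are then the mixed moments of the $t_p$. Such a representation is easiest to find for ${}_2F_1$. By Eqs.~\eqref{cauchy} and~\eqref{kadell}, this function is an average of $\prod_j\chi(z_j)^{-\theta}$, where
\begin{equation}\label{chi}
\chi(z)=\prod_{i=1}^k(1-x_iz)=\sum_{p=0}^k(-z)^pe_p(x)
\end{equation}
is \emph{linear} in the $e_p$. Writing each factor as a Gamma integral attaches a random weight to each particle $z_j$. The $t_p$ become, up to sign, the moments of the resulting measure. After normalization the weights are exactly those of theorem~\ref{thmKN}, so these moments are sums over forests of products of independent variables. The number of particles survives only as a parameter, and two confluences lead from ${}_2F_1$ down to ${}_0F_1$.

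\section{Hypergeometric functions from the point of view of spectral measures}\label{hyper}

In this section $\theta>0$ is arbitrary and all identities are between formal power series in $x=(x_1,\dots,x_k)$. For $a,b\in\mathbb C$ we set
\begin{equation}\label{sigma}
\sigma_{2j+1}=b-j\theta,\qquad \sigma_{2j}=a-j\theta,
\end{equation}
so that $c_{2j+1}-\sigma_{2j+1}=c-b-j\theta$ and $c_{2j}-\sigma_{2j}=c-a-(j-1)\theta$. Let $\cE$ be the linear functional on polynomials in $\rho_1,\dots,\rho_k$ with
\begin{equation}\label{defE}
\cE\Big[\prod_{h=1}^k\rho_h^{u_h}(1-\rho_h)^{v_h}\Big]=\prod_{h=1}^k\frac{(\sigma_h)_{u_h}(c_h-\sigma_h)_{v_h}}{(c_h)_{u_h+v_h}}.
\end{equation}
The case $v=0$ defines $\cE$, and the general case follows from the Chu-Vandermonde identity. If $0<\sigma_h<c_h$ for all $h$, then $\cE$ is the expectation over independent variables $\rho_h\sim{\rm Beta}(\sigma_h,c_h-\sigma_h)$. In that range the next theorem is a $k$-fold integral, which for $k=1$ is Euler's.

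\begin{theorem}\label{thm21}
For all $a,b\in\mathbb C$ and $c>(k-1)\theta$ we have
\begin{equation}\label{euler}
{}_2F_1(a,b;c;x)=\cE\Big[\Big(1+\sum_{p=1}^k(-1)^pM_p(\rho)\,e_p(x)\Big)^{-a}\Big].
\end{equation}
\end{theorem}

\begin{proof}
First let
\begin{equation}\label{special}
a=L\theta,\qquad b=r+(L-1)\theta,\qquad c=r+s+2(L-1)\theta,
\end{equation}
with an integer $L\ge k$ and $r,s\ge1$. Eqs.~\eqref{cauchy} and~\eqref{kadell} give Kaneko's representation~\cite{Kaneko}
\[
{}_2F_1(a,b;c;x)=\mE\prod_{j=1}^L\chi(z_j)^{-\theta},\qquad \chi(z)=\prod_{i=1}^k(1-x_iz),
\]
where $z$ follows the Jacobi ensemble. Let $\gamma_1,\dots,\gamma_L$ be independent Gamma variables of shape $\theta$, independent of $z$. Their sum $\gamma$ is a Gamma variable of shape $a$, and it is independent of the Dirichlet vector $\omega_j=\gamma_j/\gamma$. Since $\mE\gamma_j^l=(\theta)_l$ and $\mE\gamma^l=(a)_l$, we obtain for fixed $z$ the classical Dirichlet average~\cite{Carlson}
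\[
\prod_j\chi(z_j)^{-\theta}=\mE\exp\Big[\sum_j\gamma_j\big(1-\chi(z_j)\big)\Big]
=\mE\exp\Big[\gamma\Big(1-\sum_j\omega_j\chi(z_j)\Big)\Big]
=\mE\Big(\sum_j\omega_j\chi(z_j)\Big)^{-a}.
\]
Now we average over $z$. As $k\le 2L-1$, theorem~\ref{thmKN} gives
\[
\sum_j\omega_j\chi(z_j)=1+\sum_{p=1}^k(-1)^pM_p(\rho)e_p(x).
\]
By Eqs.~\eqref{sigma} and~\eqref{special}, the law of $\rho_h$ in that theorem is ${\rm Beta}(\sigma_h,c_h-\sigma_h)$. This proves Eq.~\eqref{euler} for the parameters~\eqref{special}.

For general parameters, take the coefficient of a monomial of degree $d$ in the difference of the two sides and multiply it by $\prod_{h=1}^k(c_h)_d$. By Eqs.~\eqref{defM}, \eqref{defF} and~\eqref{defE} the result is a polynomial in $(a,b,c)$. For each of the infinitely many values $a=L\theta$ it vanishes on a non-empty open set of real pairs $(b,c)$. Hence it is zero.
\end{proof}

\begin{theorem}\label{thm11}
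For all $b\in\mathbb C$ and $c>(k-1)\theta$ we have
\begin{align}
{}_1F_1(b;c;x)&=\sum_{F\in\cF_k}w_c(F)\,e_F(x)\prod_{j\ge0}(-1)^{N_{2j+2}}(b-j\theta)_{N_{2j+1}}(c-b-j\theta)_{N_{2j+2}},\label{F11}\\
{}_0F_1(c;x)&=\sum_{F\in\cF_k}w_c(F)\,e_F(x).\label{F01}
\end{align}
\end{theorem}

\begin{proof}
We expand Eq.~\eqref{euler} by the binomial series and insert Eqs.~\eqref{defM} and~\eqref{defE}. The part of degree $d$ of ${}_2F_1$ becomes
\begin{equation}\label{expanded}
\sum_{l\geq0}\frac{(a)_l}{l!}\sum_{(F_1,\dots,F_l)}(-1)^{d-l}\prod_{i=1}^le_{|F_i|}\ \prod_{h=1}^k\frac{(\sigma_h)_{N_h}(c_h-\sigma_h)_{N_{h+1}}}{(c_h)_{N_h+N_{h+1}}}.
\end{equation}
Here the $F_i$ are plane forests with $1\le|F_i|\le k$ and $\sum_i|F_i|=d$, and $N_h$ refers to their concatenation $F$. Since $[a]_\kappa$ is monic of degree $|\kappa|$ in $a$, the coefficient of $a^d$ in~\eqref{expanded} is the part of degree $d$ of ${}_1F_1$.

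In the last product only the numerators with even $h$ depend on $a$. Together they have the leading term
\[
\prod_{h\ {\rm even}}a^{N_h}(-a)^{N_{h+1}}=(-1)^{N_3+N_5+\cdots}\,a^{d-N_1}.
\]
A term of~\eqref{expanded} therefore has degree at most $d-N_1+l$ in $a$. We have $l\le N_1$, with equality exactly when every $F_i$ is a single tree. So the tuples which contribute to $a^d$ are the forests $F\in\cF_k$ with $|F|=d$. Their sign is $(-1)^{d-N_1}(-1)^{N_3+N_5+\cdots}=(-1)^{N_2+N_4+\cdots}$, and the numerators with odd $h$ are those in Eq.~\eqref{F11}. This proves Eq.~\eqref{F11}.

The product over $j$ in Eq.~\eqref{F11} is monic of degree $|F|$ in $b$. Taking the coefficient of $b^d$ in the part of degree $d$ gives Eq.~\eqref{F01}.
\end{proof}

\begin{remark}\label{remconv}
The number of plane trees with $p$ vertices is the Catalan number ${\rm Cat}_{p-1}$. Moreover $(c_h)_l\ge c_k^l$ and $\sum_h(N_h+N_{h+1})=\sum_{T\in F}(2|T|-1)$. Hence
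\[
\sum_{F\in\cF_k}w_c(F)\,|e_F|\le\exp\Big[\sum_{p=1}^k{\rm Cat}_{p-1}\,c_k^{1-2p}\,|e_p|\Big],
\]
and the series~\eqref{F01} converges absolutely for all $(e_1,\dots,e_k)\in\mathbb C^k$. As $c\to\infty$, each coefficient is asymptotic to the corresponding coefficient of this exponential.
\end{remark}

\section{Pizzetti formulae for $\St^{(\beta)}(n,m)$}\label{piz}

We return to $\beta\in\{1,2,4\}$ and introduce the operator
\begin{equation}
\Phi_c=\sum_{F\in\cF_k}\frac{w_c(F)}{4^{|F|}}\,I_F.
\end{equation}
The following theorem is our main result, announced in Eq.~\eqref{intro-main}.

\begin{theorem}\label{main}
Let $\beta\in\{1,2,4\}$, $0\le m<n$ and $k=n-m$. Every admissible function $f$ satisfies
\begin{equation}\label{maineq}
\int_{\St^{(\beta)}(n,m)}f=\big(\Phi_{\beta n/2}f\big)(0).
\end{equation}
\end{theorem}

\begin{proof}
By Eqs.~\eqref{herz} and~\eqref{F01},
\[
\int_{\St^{(\beta)}(n,m)}e^{\langle A,B\rangle}dA=\sum_{F\in\cF_k}\frac{w_{\theta n}(F)}{4^{|F|}}\,e_F(B^\dagger B).
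\]
By Eq.~\eqref{defI}, the value of $I_F\langle A,B\rangle^l/l!$ at $A=0$ is $e_F(B^\dagger B)$ if $l=2|F|$, and zero otherwise. Comparing the parts of degree $l$ in $B$ proves Eq.~\eqref{maineq} for $f(A)=\langle A,B\rangle^l$. These functions span the homogeneous polynomials of degree $l$. An admissible function may be integrated term by term in its Taylor series, and $(I_Ff)(0)$ only involves the term of degree $2|F|$. This concludes the proof.
\end{proof}

\begin{remark}
Some analyticity is unavoidable, because the right-hand side of Eq.~\eqref{maineq} vanishes whenever $f$ vanishes near the origin. For an arbitrary smooth $f$, Taylor's theorem shows that $\sum_Fw_{\theta n}(F)(\varepsilon/2)^{2|F|}(I_Ff)(0)$ is the asymptotic expansion of $\int f(\varepsilon A)\,dA$ as $\varepsilon\to0$.
\end{remark}

\subsection{The formula as a hypergeometric series}

The forests can be counted explicitly. We consider arrays $q$ of $\binom k2+1$ non-negative integers, namely $q_{11}$ and $q_{ih}$ for $2\le h\le i\le k$, and set all other $q_{ih}$ to zero. We put
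\[
s_{ih}=\sum_{h'\ge h}q_{ih'},\qquad N_h=\sum_iq_{ih}.
\]

\begin{corollary}\label{array}
Summing over the arrays with $s_{ih}\le s_{i-1,h-1}$ for $2\le h\le i\le k$, we have
\begin{equation}
\Phi_c=\sum_q\frac1{q_{11}!}\prod_{2\le h\le i\le k}\binom{s_{i-1,h-1}-s_{i,h+1}}{q_{ih}}\ \prod_{h=1}^k\frac{(I_h/4^h)^{s_{h,1}-s_{h+1,1}}}{(c_h)_{N_h+N_{h+1}}}.
\end{equation}
\end{corollary}

\begin{proof}
List the levels of the vertices of a plane tree in depth-first order. This is a bijection onto the finite sequences with $h_1=1$ and $2\le h_i\le h_{i-1}+1$ for $i\geq2$. For $F\in\cF_k$, let $q_{ih}$ be the number of trees with $h_i=h$. Then $N_h(F)=N_h$, and exactly $s_{p,1}-s_{p+1,1}$ trees have $p$ vertices.

It remains to count the forests with a given array. Suppose that the first $i-1$ entries of all $q_{11}$ sequences have been chosen. For $h=i,i-1,\dots,2$ in turn, we choose the $q_{ih}$ sequences which continue with $h$. There are $s_{i-1,h-1}$ sequences with $h_{i-1}\ge h-1$, and $s_{i,h+1}$ of them have already been used. This gives the binomial coefficients.
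\end{proof}

\subsection{The formula as a contour integral}

We define $t_1,\dots,t_k$ by
\begin{equation}\label{deft}
\cfrac{\xi}{u_1-\cfrac{\xi}{u_2-\cdots-\cfrac{\xi}{u_k}}}=\sum_{p=1}^kt_p(u)\,\xi^p+O(\xi^{k+1}).
\end{equation}
Let $\cL$ be the linear map which sends $\prod_hu_h^{-l_h}$ to $\prod_h1/(c_h)_{l_h}$. Let $\mathcal H$ be the Hankel contour which comes from $-\infty$ along the real axis, runs counterclockwise around the unit circle, and returns to $-\infty$.

\begin{corollary}\label{contour}
For every $\theta>0$, the coefficient of $\prod_pe_p^{j_p}$ in ${}_0F_1(c;x)$ is $\cL\big[\prod_pt_p^{j_p}/j_p!\big]$, and
\begin{equation}\label{contoureq}
{}_0F_1(c;x)=\int_{\mathcal H^k}\exp\Big[\sum_{p=1}^kt_p(u)\,e_p(x)\Big]\prod_{h=1}^k\frac{\Gamma(c_h)\,e^{u_h}\,du_h}{2\pi\imath\,u_h^{c_h}}.
\end{equation}
\end{corollary}

\begin{proof}
Up to order $\xi^k$, the fraction~\eqref{deft} is $\tau(\xi)$ of Eq.~\eqref{cf} with $\zeta_1=1/u_1$ and $\zeta_h=1/(u_{h-1}u_h)$. Hence
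\[
\exp\Big[\sum_{p=1}^kt_pe_p\Big]=\sum_{F\in\cF_k}\frac{e_F}{N_1!}\prod_{h=1}^ku_h^{-N_h-N_{h+1}}.
\]
Applying $\cL$ gives Eq.~\eqref{F01}. The series converges absolutely and uniformly for $|u_h|\ge1$. We may therefore integrate it term by term with Hankel's formula $\int_{\mathcal H}e^uu^{-y}du=2\pi\imath/\Gamma(y)$.
\end{proof}

With Eq.~\eqref{herz}, this writes the Leutwyler-Smilga integral as a $k$-fold integral of an elementary function. It includes the real case, with no condition on the singular values of $B$.

\subsection{Pizzetti formulae for $\St^{(\beta)}(n,n-3)$ and beyond}

In Eq.~\eqref{k2} the coefficient of each monomial is a single product. We now determine how far this persists.

\begin{proposition}\label{small}
Let $c=\beta n/2$. With $d=j_1+2j_2+3j_3$, every admissible $f$ satisfies
\begin{equation}\label{k3}
\int_{\St^{(\beta)}(n,n-3)}f=\sum_{j_1,j_2,j_3\geq0}\frac{(c_1+c_3+d-1)_{j_3}}{4^d\,(c_1)_d\,(c_2)_{j_2+2j_3}\,(c_3)_{j_3}}\Big(\frac{I_1^{j_1}I_2^{j_2}I_3^{j_3}}{j_1!\,j_2!\,j_3!}f\Big)(0).
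\end{equation}
For $k\ge4$, the coefficient of $I_1^2I_4$ in $\Phi_c$ is a rational function of $n$ with non-real zeros. In particular it is not a quotient of products of Pochhammer symbols whose arguments are real affine functions of $n$.
\end{proposition}

\begin{proof}
With $v=1/u_1+1/u_3$, Eq.~\eqref{deft} gives
\[
t_1=\frac1{u_1},\qquad t_2=\frac1{u_1^2u_2},\qquad t_3=\frac{v}{u_1^2u_2^2},\qquad t_4=\frac{v^2}{u_1^2u_2^3}+\frac1{u_1^2u_2^2u_3^2u_4}.
\]
For $d\ge j$ the Chu-Vandermonde identity yields
\[
\cL[u_1^{j-d}v^j]=\sum_{l=0}^j\binom jl\frac1{(c_1)_{d-l}(c_3)_l}=\frac{(c_1+c_3+d-1)_j}{(c_1)_d(c_3)_j}.
\]
Corollary~\ref{contour} and theorem~\ref{main} now give Eq.~\eqref{k3}. Similarly, with $y=c_3+1$,
\[
\cL[t_1^2t_4]=\frac{(c_1+c_3+5)_2}{(c_1)_6(c_2)_3(c_3)_2}+\frac1{(c_1)_4(c_2)_2(c_3)_2\,c_4}
=\frac{5y^2+9(\theta+2)y+4\theta^2+17\theta+17}{(c_1)_6(c_2)_3\,c_3\,c_4}.
\]
The discriminant of the numerator is $\theta^2-16\theta-16$, which is negative for $\theta=\frac12,1,2$.
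\end{proof}

Eq.~\eqref{k3} is the operator form of the three-variable expansions mentioned in section~\ref{intro}.

\subsection{Pizzetti formulae for $\SO(n)$ and $\SU(n)$}

Let $k=n$ and $\beta\in\{1,2\}$. Let $D$ and $\overline D$ be the constant coefficient operators which multiply $e^{\langle A,B\rangle}$ by $\det B$ and by $\overline{\det B}$, respectively.

\begin{theorem}\label{special-groups}
For admissible $f$ we have, with $\beta=1$ and $\beta=2$ respectively,
\[
\int_{\SO(n)}f=\Big(\Phi_{n/2}f+\frac{D}{n!}\,\Phi_{n/2+1}f\Big)(0),\qquad
\int_{\SU(n)}f=\Big(\Phi_nf+\sum_{\nu\ge1}\frac{D^\nu+\overline D^{\,\nu}}{2^{n\nu}\prod_{h=1}^n(h)_\nu}\,\Phi_{n+\nu}f\Big)(0).
\]
\end{theorem}

\begin{proof}
As before it suffices to treat polynomials. Lemma~\ref{twist} in appendix~\ref{appB}, Eq.~\eqref{F01} and the argument for theorem~\ref{main} give
\[
\int_{\St^{(\beta)}(n,0)}(\det A)^\nu f(A)\,dA=\frac{(D^\nu\Phi_{\theta n+\nu}f)(0)}{2^{n\nu}\prod_{h=1}^n(\theta h)_\nu},
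\]
for $\nu\in\{0,1\}$ if $\beta=1$ and for all integers $\nu\ge0$ if $\beta=2$. In the complex case, conjugation gives the same formula with $(\det A)^{-\nu}$ and $\overline D$. The first claim follows from $\int_{\SO(n)}f=\int_{{\rm O}(n)}(1+\det)f$. For the second, the mean of $f$ over the coset $\det A=e^{\imath\varphi}$ in ${\rm U}(n)$ is a trigonometric polynomial in $\varphi$. Its value at $\varphi=0$ is the sum of its Fourier coefficients, which is $\sum_{\nu\in\mathbb Z}\int_{{\rm U}(n)}\det^\nu f$.
\end{proof}

\section{The determinantal and Pfaffian formulae}\label{conj}

The conjectures in \cite[subsection 3.2]{CK} express the Pizzetti operator for $\beta=2,4$ through traces of functions of $-\nabla^\dagger\nabla$. We write these traces as symmetric power series in formal eigenvalues $\lambda_1,\dots,\lambda_k$. Such a series becomes an operator by the substitution $e_p(\lambda)\mapsto(-1)^pI_p$. For $1\le a,b\le k$ we put
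\begin{gather*}
P_{ab}=\sum_i\lambda_i^{a+b-2},\qquad
R_{ab}=\sum_i\lambda_i^{a+b-2}\,{}_0F_1\Big(m+b;-\frac{\lambda_i}4\Big),\qquad
g_a=\sum_i\lambda_i^{a-1}\,{}_0F_1\Big(2m+2;-\frac{\lambda_i}4\Big),\\
G_{ab}=\sum_{i,j}\lambda_i^{a-1}\lambda_j^{b-1}(\lambda_i-\lambda_j)\,{}_0F_1\Big(2m+4;-\frac{\lambda_i}4,-\frac{\lambda_j}4\Big),
\end{gather*}
where the function of two variables has $\theta=2$. Let $\mathcal G=G$ for even $k$ and $\mathcal G=\left(\begin{smallmatrix}0&g^T\\-g&G\end{smallmatrix}\right)$ for odd $k$. For $\beta=4$ the traces in Ref.~\cite{CK} count each eigenvalue twice. This multiplies both $\Pf\mathcal G$ and $\det P$ by $2^k$ and does not affect their quotient.

\begin{theorem}\label{thmconj}
The quotients $\det R/\det P$ and $\Pf\mathcal G/\det P$ are symmetric power series. For admissible $f$ we have
\begin{equation}
\int_{\St^{(2)}(n,m)}f=\Big(\frac{\det R}{\det P}f\Big)(0),\qquad
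\int_{\St^{(4)}(n,m)}f=K\Big(\frac{\Pf\mathcal G}{\det P}f\Big)(0),
\end{equation}
where, with $l=\lfloor k/2\rfloor$,
\begin{equation}
K=(-1)^l\,4^{k(k-1)/2-l}\,\frac{\prod_{i=1}^k\Gamma(2m+2i)}{\Gamma(2m+2)^{k-l}\,\Gamma(2m+4)^l}.
\end{equation}
\end{theorem}

\begin{proof}
By theorem~\ref{main} and Eq.~\eqref{F01}, it suffices to identify each expression with ${}_0F_1(\theta n;-\lambda/4)$. Let $V_{ai}=\lambda_i^{a-1}$. Then $\det V=\Delta(\lambda)$ and $\det P=\det VV^T=\Delta(\lambda)^2$.

For $\theta=1$ it is known~\cite{GR89} that
\[
{}_0F_1(n;-\lambda/4)=\frac{\det\big[\lambda_i^{b-1}\,{}_0F_1(m+b;-\lambda_i/4)\big]_{1\le i,b\le k}}{\Delta(\lambda)}.
\]
Multiplying numerator and denominator by $\det V$, as in Ref.~\cite{CK}, gives $\det R/\det P$.

For $\theta=2$ we use proposition~\ref{pf} in appendix~\ref{appA} at $x=-\lambda/4$. In its notation,
\[
g=\Gamma(2m+2)\,V\,[Q_1(x_i)],\qquad G=4\,\Gamma(2m+2)\Gamma(2m+4)\,V\,[Q_2(x_i,x_j)]\,V^T.
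\]
The rule $\Pf(VYV^T)=\det V\,\Pf Y$, with $V$ replaced by ${\rm diag}(1,V)$ for odd $k$, gives
\[
\Pf\mathcal G=4^l\,\Gamma(2m+2)^{k-l}\,\Gamma(2m+4)^l\,\Delta(\lambda)\,Q_k(x).
\]
Since $\Delta(x)=(-1)^l4^{-k(k-1)/2}\Delta(\lambda)$, the right-hand side equals $K^{-1}\Delta(\lambda)^2\,{}_0F_1(2n;x)$.
\end{proof}

Thus the complex formula holds as conjectured. The quaternion formulae hold once their prefactors are replaced by $K$. The correction is already visible for $k=2$. There $G_{12}=-\Delta(\lambda)^2\,{}_0F_1(2n;-\lambda/4)$ forces $K=-1$, while the conjectured prefactor is $1/16$.

\section{Itzykson-Zuber integral for Grassmannians}\label{appl}

For a Hermitian $n\times n$ matrix $H$ over $\mK$ we consider
\begin{equation}
Z(H)=\int_{\St^{(\beta)}(n,m)}\exp\big[\tr A^\dagger HA\big]\,dA.
\end{equation}
The integrand only depends on the projection $AA^\dagger$, so this is the Itzykson-Zuber integral over the Grassmannian of $k$-planes in $\mK^n$.

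\begin{theorem}\label{thmIZ}
For $\beta\in\{1,2,4\}$ and $n=k+m$ we have, summing by increasing $|F|$,
\begin{equation}\label{IZeq}
Z(H)=\sum_{F\in\cF_n}w_{\theta n}(F)\,e_F(H)\prod_{j\ge0}(-1)^{N_{2j+2}}\big(\theta(k-j)\big)_{N_{2j+1}}\big(\theta(m-j)\big)_{N_{2j+2}}.
\end{equation}
Only forests with at most $\min(2k,2m+1)$ levels contribute.
\end{theorem}

\begin{proof}
For Hermitian $H$ and $Y$, the average of $\langle H,UYU^\dagger\rangle^d$ over $U\in\St^{(\beta)}(n,0)$ equals $\sum_{|\kappa|=d}C_\kappa(H)C_\kappa(Y)/C_\kappa(1^n)$, see Refs.~\cite{James64,GR87}. For a projection $Y$ of rank $k$ we have $C_\kappa(Y)/C_\kappa(1^n)=[\theta k]_\kappa/[\theta n]_\kappa$, see Ref.~\cite{Stanley}. This gives the well-known fact that the entire function $Z$ has the Taylor series ${}_1F_1(\theta k;\theta n;H)$. Since $\theta n>(n-1)\theta$, we can apply Eq.~\eqref{F11} in $n$ variables. The product in Eq.~\eqref{IZeq} vanishes if $N_{2k+1}>0$ or $N_{2m+2}>0$.
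\end{proof}

The integral studied in \cite[section 7]{CK} is $Z(-2H)$ for $\beta=1$, $n=4$ and $k=2$. The expression given there still contains powers of a differential operator acting on Schur polynomials. Theorem~\ref{thmIZ} gives
\[
Z(H)=\sum_{F\in\cF_4}\frac{(-1)^{N_2+N_4}\,N_2!\,(1/2)_{N_3}}{(N_1+N_2+1)!\,(3/2)_{N_2+N_3}\,(N_3+N_4)!}\,e_F(H).
\]
For traceless $H$ this series begins with $1-e_2/9+(e_2^2+2e_4)/225$.

\section{Conclusions}\label{concl}

We have calculated the Pizzetti operator of every real, complex and quaternion Stiefel manifold in terms of the generators $I_1,\dots,I_k$. The results are:
\begin{itemize}
\item[1)] A positive sum over plane forests (theorem~\ref{main}), which can also be written as a hypergeometric series and as a contour integral (corollaries~\ref{array} and~\ref{contour}). It extends to $\SO(n)$ and $\SU(n)$ (theorem~\ref{special-groups}).
\item[2)] Expansions of ${}_2F_1$, ${}_1F_1$ and ${}_0F_1$ in elementary symmetric polynomials, for any number of variables and any $\beta>0$ (theorems~\ref{thm21} and~\ref{thm11}).
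\item[3)] A proof of the determinantal and Pfaffian formulae of Ref.~\cite{CK}, the latter with corrected constants (theorem~\ref{thmconj}).
\item[4)] An explicit series for the Itzykson-Zuber integral over any Grassmannian (theorem~\ref{thmIZ}).
\end{itemize}
Our method uses hypergeometric functions of a single matrix argument. It does not evaluate the real and quaternion Itzykson-Zuber integrals when both matrices have three or more distinct eigenvalues.

\appendix

\section{Derivation of the Pfaffian identity for $\St^{(4)}(n,m)$}\label{appA}

In this appendix $\theta=2$ and $m\geq0$ is fixed. As in the heuristic derivation in \cite[appendix A]{CK}, we take a limit of averages of characteristic polynomials in a real ensemble. The Pfaffian structure of such averages is well known, see for instance Ref.~\cite{BS}. Kaneko's integral makes the limit rigorous. We put
\[
Q_j(x_1,\dots,x_j)=\frac{\Delta(x)\,{}_0F_1(2m+2j;x)}{\prod_{i=1}^j\Gamma(2m+2i)}.
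\]

\begin{proposition}\label{pf}
For even and odd $k$ respectively, with $1\le a,b\le k$, we have
\begin{equation}\label{pfeq}
Q_k(x)=\Pf\big[Q_2(x_a,x_b)\big],\qquad
Q_k(x)=\Pf\begin{bmatrix}0&Q_1(x_b)\\-Q_1(x_a)&Q_2(x_a,x_b)\end{bmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L>k$ be even and $d\mu=z^mdz$ on $[0,1]$. For $0\le j\le k$ we define
\[
Z_j(x_1,\dots,x_j)=\int_{z_1<\dots<z_{L-j}}\Delta(z_1,\dots,z_{L-j},x_1,\dots,x_j)\prod_id\mu(z_i).
\]
In the exterior algebra with generators $\epsilon_1,\dots,\epsilon_L$ we put
\[
v(z)=\sum_{i=1}^Lz^{i-1}\epsilon_i,\qquad \eta=\int v\,d\mu,\qquad \Omega=\int_{z<z'}v(z)v(z')\,d\mu(z)\,d\mu(z').
\]
Then $v(y_1)\cdots v(y_L)=\Delta(y)\,\epsilon_1\cdots\epsilon_L$. De Bruijn's formula~\cite{deBruijn} states that the integral of $v(z_1)\cdots v(z_N)$ over $z_1<\dots<z_N$ is the part of degree $N$ of $e^\Omega(1+\eta)$. So $Z_j$ is the top coefficient of $e^\Omega v(x_1)\cdots v(x_j)$ for even $j$, and of $e^\Omega\eta\,v(x_1)\cdots v(x_j)$ for odd $j$. Since $Z_0>0$, Wick's theorem for Grassmann variables applies. It shows that the functions $Z_j/Z_0$ satisfy the relations~\eqref{pfeq}.

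Kaneko's integral~\cite{Kaneko} states that, for $\theta=2$,
\[
\int_{[0,1]^N}|\Delta(z)|\prod_{i=1}^N\prod_{a=1}^j(z_i-x_a)\prod_{i=1}^Nd\mu(z_i)
\]
equals its value at $x=0$ times ${}_2F_1(-N,N+2m+2j+1;2m+2j;x)$. With $N=L-j$ and $(-1)^{jN}=(-1)^j$ we obtain
\[
Z_j(x)=(-1)^jS_j\,\Delta(x)\,{}_2F_1(j-L,L+2m+j+1;2m+2j;x).
\]
The constant is a special case of Selberg's integral,
\[
S_j=\int_{0<z_1<\dots<z_{L-j}<1}\Delta(z)\prod_iz_i^{m+j}dz_i=\prod_{j<i\le L}\frac1{m+i}\prod_{j<i<i'\le L}\frac{i'-i}{2m+i+i'}.
\]
In particular $Z_0=S_0$, and as $L\to\infty$,
\[
\frac{S_j}{S_0}=\prod_{i=1}^j\frac{(L+2m+i)!}{2\,\Gamma(2m+2i)\,(L-i)!}\sim\frac{L^{2mj+j(j+1)}}{2^j\prod_{i=1}^j\Gamma(2m+2i)}.
\]
We replace $x$ by $-x/L^2$. By Eq.~\eqref{defF}, the series ${}_2F_1$ then tends to ${}_0F_1(2m+2j;x)$ coefficient by coefficient. In the same sense,
\[
\lim_{L\to\infty}\big(-2L^{-2m-2}\big)^j\,\frac{Z_j(-x/L^2)}{Z_0}=(-1)^{j(j-1)/2}Q_j(x)=(-1)^{\lfloor j/2\rfloor}Q_j(x).
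\]
The relations~\eqref{pfeq} are preserved when the $j$th function is multiplied by the $j$th power of a constant, or by $(-1)^{\lfloor j/2\rfloor}$. They are also preserved by coefficientwise limits. Hence they hold for the $Q_j$.
\end{proof}

\section{The group integral with a power of the determinant}\label{appB}

The following identity of Bochner-Hecke type is classical, cf.\ Ref.~\cite{Herz}. We include a proof to fix the normalization.

\begin{lemma}\label{twist}
Let $\beta=1$ and $\nu\in\{0,1\}$, or let $\beta=2$ and $\nu$ be a non-negative integer. Then
\[
\int_{\St^{(\beta)}(n,0)}(\det A)^\nu e^{2\langle A,B\rangle}dA=\frac{(\det B)^\nu}{\prod_{h=1}^n(\theta h)_\nu}\,{}_0F_1(\theta n+\nu;B^\dagger B).
\]
\end{lemma}

\begin{proof}
Call the left-hand side $\psi(B)$. It satisfies $\psi(U_1BU_2)=\det(U_1U_2)^\nu\psi(B)$ for $U_1,U_2$ in the group. Using diagonal and permutation matrices, we see that $\psi({\rm diag}(b_1,\dots,b_n))$ is $\prod_ib_i^\nu$ times a symmetric power series in the $|b_i|^2$. The singular value decomposition then gives
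\[
\psi(B)=(\det B)^\nu\sum_\kappa\psi_\kappa C_\kappa(B^\dagger B)
\]
with constants $\psi_\kappa$.

Let $Y\in\mK^{n\times n}$ have a density proportional to $e^{-\langle Y,Y\rangle}$. As $\det^\nu$ is harmonic, completing the square gives
\[
\mE\big[(\det Y)^\nu e^{2\langle Y,B\rangle}\big]=(\det B)^\nu e^{\tr B^\dagger B}=(\det B)^\nu\sum_\kappa\frac{C_\kappa(B^\dagger B)}{|\kappa|!}.
\]
On the other hand $Y=AW^{1/2}$, where $A$ is Haar distributed and independent of the Wishart matrix $W=Y^\dagger Y$. So the same expectation equals $\mE[(\det W)^{\nu/2}\psi(BW^{1/2})]$. We evaluate it degree by degree with the Laplace transform of the spherical polynomials \cite[chapter XI]{FK},
\[
\mE\big[(\det W)^\nu C_\kappa(W^{1/2}XW^{1/2})\big]=[\theta n+\nu]_\kappa\,C_\kappa(X)\prod_{h=1}^n(\theta h)_\nu .
\]
Comparing the two results gives $1/\psi_\kappa=|\kappa|!\,[\theta n+\nu]_\kappa\prod_h(\theta h)_\nu$, as claimed.
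\end{proof}

\end{document}
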